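\documentclass[oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\KM}{\mathcal{K}^{<}(M)}
\newcommand{\LS}{\mathrm{LS}(\mathcal{K})}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}^{eq}}
\newcommand{\res}{\upharpoonright}

\begin{document}
\title[The small index property in arbitrary cardinality]{The small index property for homogeneous models of arbitrary uncountable cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
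\maketitle
\tableofcontents

\section{Introduction}

How much of a structure $M$ is remembered by the abstract group $\Aut(M)$? Most answers begin by recovering the topology of the group. When $M$ has uncountable cardinality $\kappa$, the basic neighborhoods of the identity are the pointwise stabilizers of sets of size less than $\kappa$. One says that $M$ has the \emph{small index property} (SIP) if every subgroup of index at most $\kappa$ is open. Even for a pure set, this bound cannot be raised in ZFC to ``less than $2^\kappa$'' \cite{ST}.

The known general theorems on the SIP depend on the arithmetic of $\kappa$:
\begin{itemize}
\item Lascar and Shelah \cite{LS} proved it for saturated models of a first order theory $T$ when $\kappa=\kappa^{<\kappa}>|T|$.
\item Melles and Shelah \cite{MS} proved it for saturated models of cardinality $\kappa>|T|$ when $T$ is unsuperstable, or $\cf\kappa=\omega$, or some tree of uncountable regular height has at most $\kappa$ nodes and more than $\kappa$ branches. They left open the superstable theories at the remaining cardinals.
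\item Ghadernezhad and Villaveces \cite{GV} moved to abstract elementary classes (AECs). They proved the SIP for a homogeneous model $M$ whose small strong submodels form a \emph{strong amalgamation class}, provided that $\kappa=\kappa^{<\kappa}>\LS$.
\end{itemize}
The hypothesis $\kappa^{<\kappa}=\kappa$ excludes all singular cardinals, and at a successor it is an instance of GCH. It is used to construct generic automorphisms. Our main construction does without them and works at every cardinal. It applies to \emph{full amalgamation classes}, in which one amalgam serves all automorphisms at once and there are enough small extensions to which all automorphisms lift (Definition \ref{def:full}). We also reach new cardinals under exactly the model-theoretic hypotheses of \cite{GV}. The following is Theorem \ref{thm:main}, specialized to subgroups.

\begin{thm*}
Let $M$ be a homogeneous model of cardinality $\kappa>\LS$ in an AEC $\mathcal K$, and let $\KM$ be a strong amalgamation class. Then every subgroup of $\Aut(M)$ of index less than $\kappa$ is open. Moreover, $M$ has the SIP in each of these cases:
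\begin{enumerate}
\item[(a)] $\KM$ is a full amalgamation class, and $\kappa$ is arbitrary;
\item[(b)] some tree of height $\cf\kappa$ has all levels of size less than $\kappa$ and has more than $\kappa$ branches, as happens when $\cf\kappa=\omega$ or $\kappa$ is a singular strong limit;
\item[(c)] $\kappa^{<\kappa}=\kappa$.
\end{enumerate}
\end{thm*}

Case (c), as stated here, is the main theorem of \cite{GV}. In all three cases we prove a stronger conclusion, the analogue at $\kappa$ of the Steinhaus property of Rosendal and Solecki \cite{RS}, and it gives automatic continuity. We do not know whether strong amalgamation alone suffices for index exactly $\kappa$ at every cardinal.

The last section contains applications, all in ZFC. We settle the case left open in \cite{MS}, so that \emph{every saturated model of cardinality greater than that of its theory has the SIP}. We prove the SIP for every uncountable model of a quasiminimal pregeometry class, including the Zilber field. The corresponding result in \cite{GV} concerns the model of size $\aleph_1$, where the main theorem of that paper requires CH. Finally we treat relatively free algebras of uncountable rank.

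Several ideas are borrowed. Separating cosets by conjugation, and correcting an automorphism by a coset representative, come from \cite{HHLS,LS}; see \cite{KR} for the passage to automatic continuity. The equations used for (b) are those of Melles and Shelah, who solve them by nonforking. Our proof of (c) adapts \cite{LS,GV}. Extending a partial automorphism independently of what is already present is also a familiar device, see for instance \cite{TZ}. The new ingredients are the scaffolds of Section \ref{sec:scaffold} and the diagonal argument of Section \ref{sec:diag}.

\section{Setting}

Let $\mathcal K=(K,\preccurlyeq)$ be an AEC and let $M\in K$ have cardinality $\kappa>\LS$. Nothing more is assumed about $\kappa$.

\subsection{Notation}
\begin{itemize}
\item \emph{Small} means of cardinality less than $\kappa$, and $\KM$ is the set of small $N\preccurlyeq M$.
\item $G=\Aut(M)$, and $G_X$ is the pointwise stabilizer of $X\subseteq M$. The groups $G_X$ with $X$ small define the topology of $G$. It is the topology $\mathfrak T^{\mathrm{cl}}$ of \cite{GV}.
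\item $X$ is \emph{invariant} under $f$ if $f[X]=X$. We then also write $f$ for $f\res X$.
\item Let $p$ be a partial injection of $M$. A pair $(u,v)$ of permutations of subsets of $M$ \emph{respects} $p$ if $\dom p$ is invariant under $v$ and $up=pv$ on $\dom p$. This is equivalent to $(v,u)$ respecting $p^{-1}$. It is preserved by extending $u$ and $v$, and by unions of increasing chains.
\item We fix an enumeration $(a_\beta:\beta<\kappa)$ of $M$.
\end{itemize}

We assume that $M$ is \emph{homogeneous}: every isomorphism between members of $\KM$ extends to an element of $G$. By the AEC axioms, inclusion and $\preccurlyeq$ agree on $\KM$, and the union of an increasing chain in $\KM$ belongs to $\KM$ if it is small. We often \emph{close off}: if $X\subseteq M$, $R\subseteq G$ and $|X|+|R|+\LS\le\mu<\kappa$, then $\omega$ applications of the L\"owenheim--Skolem axiom give an $R$-invariant $N\in\KM$ with $X\subseteq N$ and $|N|\le\mu$.

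\subsection{Strong and full amalgamation}

Let $N_0\subseteq N_1,N_2$ be in $\KM$. A pair $(f_1,f_2)\in\Aut(N_1)\times\Aut(N_2)$ is \emph{matching} if $f_1$ and $f_2$ restrict to the same automorphism of $N_0$. An element $\sigma\in G_{N_0}$ \emph{amalgamates} the pair if some element of $G$ extends both $f_1$ and $\sigma f_2\sigma^{-1}$.

\begin{defn}
$\KM$ is a \emph{strong amalgamation class} if, for all such $N_0,N_1,N_2$, every small set of matching pairs is amalgamated by a single $\sigma$.
\end{defn}

This is equivalent to \cite[Definition 3.5]{GV}. There both models are moved, by $\alpha_1,\alpha_2\in G_{N_0}$, and the common extensions act on a small model. In one direction put $\sigma=\alpha_1^{-1}\alpha_2$ and use homogeneity; in the other, close off.

\begin{defn}\label{def:full}
An \emph{envelope} of a small set $X$ is a model $N\in\KM$ containing $X$ such that, whenever $f\in G$ leaves $X$ invariant, $f\res X$ extends to an automorphism of $N$. A cardinal $\mu$ with $\LS\le\mu<\kappa$ is \emph{good} if, for all $X,Y\subseteq M$ of size at most $\mu$, some envelope of $X$ of size at most $\mu$ contains $Y$. We call $\KM$ a \emph{full amalgamation class} if:
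\begin{enumerate}
\item[(F1)] for all $N_0\subseteq N_1,N_2$ in $\KM$, a single $\sigma$ amalgamates all matching pairs;
\item[(F2)] for every cardinal $\mu_0<\kappa$ there is a good $\mu\ge\mu_0$.
\end{enumerate}
\end{defn}

In Section \ref{sec:appl} we derive (F1) from stationary independence, or from strong amalgamation and shortness of types, and we derive (F2) from forms of stability.

\begin{rem}
Amalgamation of automorphisms cannot simply be dropped. Consider the linear preorders whose classes have two elements and are well ordered in type at most $\omega_1$. Under end extension they form an AEC with $\LS=\aleph_0$. The model of type $\omega_1$ is homogeneous and its group is $(\mathbb Z/2)^{\omega_1}$. The limit along a uniform ultrafilter on $\omega_1$ is a homomorphism whose kernel has index $2$ and is not open.
\end{rem}

\section{Constructing sequences of automorphisms}

This section provides one construction for each case of the main theorem.

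\subsection{Scaffolds}\label{sec:scaffold}

We build $\kappa$ automorphisms along a chain, extending only one of them at each step. This will allow us to solve $\kappa$ equations in a single unknown, because each step concerns only one equation.

\begin{defn}
A \emph{scaffold} consists of an increasing continuous chain $(A_\beta:\beta<\kappa)$ of small substructures with union $M$ and, for each $\alpha<\kappa$, an increasing continuous chain $(p_\alpha^\beta:\beta<\kappa)$. Here $p^\beta_\alpha$ is a partial injection from $A_\beta$ to $A_\beta$, and $x_\alpha=\bigcup_\beta p^\beta_\alpha$ belongs to $G$. For every $\beta$ we require:
\begin{enumerate}
\item[(S1)] Every automorphism of $A_\beta$ extends to one of $A_{\beta+1}$.
\item[(S2)] There is $\alpha=\alpha(\beta)$ such that $p^{\beta+1}_{\alpha'}=p^\beta_{\alpha'}$ for all $\alpha'\ne\alpha$, and one of the following holds.
\begin{enumerate}
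\item[$(+)$] Whenever $(u,v)\in\Aut(A_\beta)^2$ respects $p_\alpha^\beta$, there is an extension $u'\in\Aut(A_{\beta+1})$ of $u$ such that $(u',v')$ respects $p_\alpha^{\beta+1}$ for \emph{every} extension $v'\in\Aut(A_{\beta+1})$ of $v$.
\item[$(-)$] Whenever $(u,v)\in\Aut(A_\beta)^2$ respects $p_\alpha^\beta$, there is an extension $v'\in\Aut(A_{\beta+1})$ of $v$ such that $(u',v')$ respects $p_\alpha^{\beta+1}$ for \emph{every} extension $u'\in\Aut(A_{\beta+1})$ of $u$.
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:env}
Let $\mu$ be good, and let $X_0,X_1,Y\subseteq M$ and $R\subseteq G$ have size at most $\mu$. Then some $R$-invariant $N\in\KM$ of size at most $\mu$ contains $Y$ and is an envelope of both $X_0$ and $X_1$.
\end{lem}

\begin{proof}
For $n<\omega$ let $X_{n+2}$ be an envelope of $X_n$, of size at most $\mu$, which contains $Y$, $X_{n+1}$ and all $r^{\pm1}[X_{n+1}]$ with $r\in R$. Then $N=\bigcup_{n\ge2}X_n$ is in $\KM$ and is $R$-invariant. Suppose that $i<2$ and $f\in G$ leaves $X_i$ invariant. Then $f\res X_i$ extends to an automorphism of $X_{i+2}$. By homogeneity that automorphism is induced by an element of $G$, so it extends to an automorphism of $X_{i+4}$, and so on. The union of these maps is an automorphism of $N$.
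\end{proof}

\begin{lem}\label{lem:scaffold}
Let $\KM$ be a full amalgamation class. For each $\beta<\kappa$ and each small $A\subseteq M$, let $R(\beta,A)\subseteq G$ have size at most $|\beta|+\aleph_0$. Then there is a scaffold in which $A_\gamma$ is invariant under $R(\beta,A_\beta)$ whenever $\beta<\gamma<\kappa$.
\end{lem}

\begin{proof}
Partition $\kappa$ into sets $S_\alpha^+,S_\alpha^-$ $(\alpha<\kappa)$, each of size $\kappa$ and hence unbounded. Let $\mu_\beta$ be the least good cardinal which is at least $|\beta|$. We arrange that $A_\beta\in\KM$, that $|A_\beta|\le\mu_\beta$, and that each $p^\beta_\alpha$ is an isomorphism between members of $\KM$. Start with any $A_0\in\KM$ of size at most $\mu_0$ and with $p^0_\alpha=\mathrm{id}_{A_0}$. At a limit $\beta$ take unions. Their size is at most $|\beta|\cdot\mu_\beta=\mu_\beta$, also when $\kappa$ is singular.

Suppose $\beta\in S^+_\alpha$, and write $p=p^\beta_\alpha\colon D\to E$. Extend $p$ to $y\in G$. Apply (F1) to $E\subseteq A_\beta,\,y[A_\beta]$ to get $\sigma\in G_E$. Put
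\[
p_\alpha^{\beta+1}=q=\sigma y\res A_\beta,\qquad A'=q[A_\beta].
\]
Then $q$ extends $p$. Leave the other partial maps unchanged. By Lemma \ref{lem:env}, choose $A_{\beta+1}$ of size at most $\mu_\beta$ which contains $a_\beta$, is invariant under $\bigcup_{\gamma\le\beta}R(\gamma,A_\gamma)$, and is an envelope of both $A_\beta$ and $A_\beta\cup A'$. Homogeneity gives (S1).

To check $(+)$, let $(u,v)\in\Aut(A_\beta)^2$ respect $p$. Then $(u,yvy^{-1})$ is a matching pair over $E$, so some $f\in G$ extends both $u$ and $qvq^{-1}\in\Aut(A')$. This $f$ leaves $A_\beta\cup A'$ invariant, so it agrees on that set with some $u'\in\Aut(A_{\beta+1})$. Thus $u'$ extends $u$, and $u'q=qv$ on $A_\beta=\dom q$. The last equation does not depend on how $v$ is extended.

For $\beta\in S_\alpha^-$ do the same with $(p^\beta_\alpha)^{-1}$, which gives $(-)$. The domain and the range of $x_\alpha$ each contain $A_\beta$ for unboundedly many $\beta$, so $x_\alpha\in G$.
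\end{proof}

\subsection{Solving equations by strong amalgamation}

For the rest of this section, $\KM$ is a strong amalgamation class. A \emph{small isomorphism} is an isomorphism between members of $\KM$.

\begin{lem}\label{lem:step}
Let $P,Q\in\KM$, let $I$ be small, and let $u_i\in\Aut(P)$ and $v_i\in\Aut(Q)$ for $i\in I$. Let $g\colon D\to E$ be a small isomorphism, with $D\subseteq P$ and $E\subseteq Q$, which is respected by every $(v_i,u_i)$. Then there are extensions $\hat g\in G$ of $g$ and $\hat v_i\in G$ of $v_i$ such that every $(\hat v_i,u_i)$ respects $\hat g\res P$.
\end{lem}

\begin{proof}
Extend $g$ to $y\in G$. The pairs $(v_i,yu_iy^{-1})$ are matching for $E\subseteq Q,\,y[P]$. Let $\sigma\in G_E$ amalgamate them all. Put $\hat g=\sigma y$, and let $\hat v_i\in G$ extend both $v_i$ and $\hat gu_i\hat g^{-1}$.
\end{proof}

Let $I$ be small, and fix $e_{st}\in G$ for distinct $s,t\in I$. If $N\in\KM$ is invariant under all $e_{st}$, a \emph{solution on $N$} is a family of automorphisms $g_s,m_s,l_s$ $(s\in I)$ of $N$ such that
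\begin{equation}\label{eq:ms}
g_s\,m_sm_t^{-1}\,g_s^{-1}=l_sl_t^{-1}e_{st}\qquad\text{on $N$, for all } s\ne t.
\end{equation}
These are the equations of \cite[Section 1]{MS}.

\begin{lem}\label{lem:solve}
For every small $X\subseteq M$, a solution on $N$ extends to a solution on some $N'\in\KM$ containing $N\cup X$.
\end{lem}

\begin{proof}
Let $\mu=|N|+|X|+|I|+\LS$. An \emph{approximation} consists of a model $P\in\KM$ of size at most $\mu$ which is invariant under all $e_{st}$, automorphisms $m_s,l_s$ of $P$, and small isomorphisms $g_s$ with domain and range inside $P$. We require $(l_sl_t^{-1}e_{st},\,m_sm_t^{-1})$ to respect $g_s$ for all $s\neq t$. Extending the given $m_s,l_s$ to $M$ and closing off produces an approximation with $P\supseteq N\cup X$.

Given an approximation on $P$ and $s\in I$, we can extend it so that $P\subseteq\dom g_s$. Apply Lemma \ref{lem:step} to $g_s$, with $Q=P$, $u_t=m_sm_t^{-1}$ and $v_t=l_sl_t^{-1}e_{st}$ for $t\ne s$. Extend $l_s$ and all the $m_t$ arbitrarily to $\hat l_s,\hat m_t\in G$, and put $\hat l_t=e_{st}\hat v_t^{-1}\hat l_s$ for $t\neq s$. Then $\hat l_t$ extends $l_t$, and $\hat l_s\hat l_t^{-1}e_{st}=\hat v_t$. Replace $g_s$ by $\hat g\res P$ and keep the other $g_t$. Close off $P\cup\hat g[P]$ under the constants and all $\hat m_t,\hat l_t$. The result is an approximation.

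Likewise we can put $P$ inside the range of $g_s$. Apply the lemma to $g_s^{-1}$, with $u_t=l_sl_t^{-1}e_{st}$ and $v_t=m_sm_t^{-1}$. Extend $m_s$ and all the $l_t$ arbitrarily, and put $\hat m_t=\hat v_t^{-1}\hat m_s$ for $t\ne s$.

Now form a continuous chain of approximations of length $\mu\cdot\omega$, performing both operations for every $s$ in each block of $\mu$ steps. Its union is a solution.
\end{proof}

\subsection{Generic sequences}

Call a small sequence $(k_i:i\in I)$ in $G$ \emph{generic} if the following holds. Suppose $P\in\KM$, $u_i\in\Aut(P)$, and $g$ is a small isomorphism with $\dom g\subseteq P$ which is respected by every $(k_i,u_i)$. Then $g$ extends to a small isomorphism with domain $P$ which is respected by every $(k_i,u_i)$. The next lemma is a version of \cite[Lemma 9]{LS} and of its counterpart in \cite{GV}.

\begin{lem}\label{lem:generic}
Suppose $\kappa^{<\kappa}=\kappa$, and let $R=\{\rho_\gamma:\gamma<\kappa\}\subseteq G$. There are $x_i\in G$ $(i<\kappa)$ such that $(x_ir_i:i\in I)$ is generic for every small $I\subseteq\kappa$ and all choices of $r_i\in R$.
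\end{lem}

\begin{proof}
The cardinal $\kappa$ is regular, and there are at most $\kappa$ tuples $(I,(r_i),P,(u_i),g)$ with $r_i\in R$, $u_i\in\Aut(P)$, and $g$ a small isomorphism with $\dom g\subseteq P$. List them in length $\kappa$, each unboundedly often. We build an increasing continuous chain of models $Q_\beta\in\KM$, with $Q_\beta$ invariant under $\rho_\gamma$ for $\gamma<\beta$, together with automorphisms $x_i^\beta$ of $Q_\beta$ for $i<\beta$, increasing and continuous in $\beta$.

Call stage $\beta$ \emph{active} if its tuple satisfies the following: $I\subseteq\beta$, every $r_i$ is some $\rho_\gamma$ with $\gamma<\beta$, the range of $g$ lies in $Q_\beta$, and every $(x_i^\beta r_i,u_i)$ respects $g$. At an active stage, apply Lemma \ref{lem:step} with $Q=Q_\beta$ and $v_i=x^\beta_ir_i$, and put $\hat x_i=\hat v_ir_i^{-1}$ for $i\in I$. At any stage, extend the remaining $x^\beta_i$ arbitrarily to $\hat x_i\in G$, and put $\hat x_\beta=1$. Let $Q_{\beta+1}$ contain $Q_\beta$, $a_\beta$ and, if the stage is active, $\hat g[P]$. Choose it invariant under $\hat x_i$ and $\rho_i$ for $i\le\beta$, and put $x_i^{\beta+1}=\hat x_i\res Q_{\beta+1}$.

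Let $x_i=\bigcup_{\beta>i} x^\beta_i$. By regularity, a tuple for which every $(x_ir_i,u_i)$ respects $g$ occurs at some active stage $\beta$. Then $x_ir_i$ agrees with $\hat v_i$ on $Q_{\beta+1}$, so $\hat g\res P$ is the required extension.
\end{proof}

\section{Proof of the main theorem}

Call $W\subseteq G$ \emph{$\chi$-syndetic} if $1\in W=W^{-1}$ and $G$ is covered by at most $\chi$ left translates of $W$, or equivalently by at most $\chi$ right translates. A subgroup $H$ of index at most $\chi$ is $\chi$-syndetic, and $H^8=H$. Call a tree \emph{slim} if it has height $\cf\kappa$ and all its levels are small. Branches are always understood to meet every level.

\begin{thm}\label{thm:main}
Let $M$ be a homogeneous model of cardinality $\kappa>\LS$ in an AEC $\mathcal K$, and let $\KM$ be a strong amalgamation class. Let $\aleph_0\le\chi\le\kappa$, and assume one of the following:
\begin{enumerate}
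\item[(a)] $\KM$ is a full amalgamation class;
\item[(b)] there is a slim tree with more than $\chi$ branches;
\item[(c)] $\kappa^{<\kappa}=\kappa$.
\end{enumerate}
Then for every $\chi$-syndetic $W\subseteq G$ there is $N\in\KM$ with $G_N\subseteq W^8$.

Condition \textup{(b)} holds whenever $\chi<\kappa$, or $\cf\kappa=\omega$, or $\kappa$ is a singular strong limit.
\end{thm}

Write $M$ as an increasing union of small sets $X_i$ $(i<\cf\kappa)$. We first check the last assertion. Let level $i$ of a tree consist of the set $M\setminus X_i$ and the singletons from $X_i$, nodes of different levels being compared by reverse inclusion. This tree is slim, and distinct elements of $M$ give distinct branches. That settles $\chi<\kappa$. In the other two cases, choose an increasing sequence of infinite cardinals $\kappa_i<\kappa$ $(i<\cf\kappa)$ with supremum $\kappa$. The tree whose level $i$ is $\prod_{j\le i}\kappa_j^+$ is slim, and it has more than $\kappa$ branches by K\"onig's theorem.

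Now suppose, for a contradiction, that $W^8$ contains no $G_X$ with $X$ small. Write $G=\bigcup_{\alpha<\kappa}c_\alpha W$. Since $c^{-1}G_Ac=G_{c^{-1}[A]}$, for each $\alpha<\kappa$ and each small $A$ we can choose
\[
b(\alpha,A)\in G_A\setminus c_\alpha W^6c_\alpha^{-1}.
\]
Put $V_\alpha=c_\alpha W^3c_\alpha^{-1}$. Cases (a) and (c) use three observations.
\begin{enumerate}
\item[(O1)] For each $x\in G$ there is $j<\kappa$ with $xc_j\in W$. Indeed, take $j$ with $x^{-1}\in c_jW$.
\item[(O2)] If $k\in V_\alpha$, then neither $b(\alpha,A)k$ nor $k\,b(\alpha,A)$ lies in $V_\alpha$.
\item[(O3)] If $h_\alpha\in W$ for all $\alpha<\kappa$, then no $g\in G$ satisfies $gh_\alpha g^{-1}\notin V_\alpha$ for all $\alpha$. Indeed, consider $\alpha$ with $g\in c_\alpha W$.
\end{enumerate}

\subsection{Case (a): the diagonal argument}\label{sec:diag}

Apply Lemma \ref{lem:scaffold} with
\[
R(\beta,A)=\{c_\beta\}\cup\{b(\alpha,A):\alpha\le\beta\}.
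\]
Let $L_\beta$ be the group of all $f\in G$ which leave $A_\gamma$ invariant for every $\gamma\ge\beta$. Then $c_j\in L_\beta$ for $j<\beta$, and $b(\alpha,A_\beta)\in L_\beta$ for $\alpha\le\beta$. By (S1) and continuity, every automorphism of $A_\beta$ extends to an element of $L_\beta$.

For each $\alpha$, use (O1) to choose $r_\alpha=c_j$ such that
\[
h_\alpha=x_\alpha r_\alpha\in W,
\]
and put $t(\alpha)=\max(\alpha,j)+1$. Thus $r_\alpha\in L_{t(\alpha)}$.

We build an increasing continuous chain of automorphisms $g_\beta\in\Aut(A_\beta)$. As soon as $g_\beta$ is defined, we make two choices for every $\alpha$ with $t(\alpha)=\beta$. First we choose $f_\alpha\in L_\beta$ extending $g_\beta$. Then, by (O2), we choose $e_\alpha\in\{1,b(\alpha,A_\beta)\}$ such that
\[
k_\alpha=e_\alpha f_\alpha h_\alpha f_\alpha^{-1}\notin V_\alpha.
\]
The elements $e_\alpha,f_\alpha,r_\alpha$ all lie in $L_{t(\alpha)}$. So for $\gamma\ge t(\alpha)$ the maps
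\[
u_\alpha^\gamma=f_\alpha^{-1}e_\alpha^{-1}g_\gamma,\qquad
v_\alpha^\gamma=r_\alpha f_\alpha^{-1}g_\gamma r_\alpha^{-1}
\]
will be automorphisms of $A_\gamma$, increasing with $\gamma$. The inductive requirement is that
\begin{equation}\label{eq:ind}
(u^\gamma_\alpha,v^\gamma_\alpha)\text{ respects }p^\gamma_\alpha\qquad\text{whenever }t(\alpha)\le\gamma.
\end{equation}
When $\gamma=t(\alpha)$, both maps are the identity of $A_\gamma$, so \eqref{eq:ind} holds for this $\alpha$ whatever $g_\gamma$ is.

Let $g_0$ be the identity, and take unions at limits; this preserves \eqref{eq:ind}. Given $g_\beta$, let $\alpha=\alpha(\beta)$. The partial maps with other indices do not grow at this step, so any extension of $g_\beta$ to an automorphism of $A_{\beta+1}$ satisfies \eqref{eq:ind} for those indices. For $\alpha$ itself there are three possibilities.
\begin{itemize}
\item If $t(\alpha)>\beta$, take any extension, using (S1).
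\item If $t(\alpha)\le\beta$ and $(+)$ holds, apply it to $(u_\alpha^\beta,v_\alpha^\beta)$ to get $u'$, and put $g_{\beta+1}=e_\alpha f_\alpha u'$. This extends $g_\beta$. Moreover $u^{\beta+1}_\alpha=u'$ and $v_\alpha^{\beta+1}$ extends $v_\alpha^\beta$, so \eqref{eq:ind} holds.
\item Otherwise $t(\alpha)\le\beta$ and $(-)$ holds. It gives $v'$, and we put $g_{\beta+1}=f_\alpha r_\alpha^{-1}v'r_\alpha$. This extends $g_\beta$, and $v_\alpha^{\beta+1}=v'$, so again \eqref{eq:ind} holds.
\end{itemize}

Let $g=\bigcup_\beta g_\beta\in G$. By \eqref{eq:ind}, for every $\alpha$ we have
\[
f_\alpha^{-1}e_\alpha^{-1}g\,x_\alpha=x_\alpha\,r_\alpha f_\alpha^{-1}g\,r_\alpha^{-1}.
\]
This rearranges to $gh_\alpha g^{-1}=k_\alpha\notin V_\alpha$, contradicting (O3).

\subsection{Case (b): construction along the tree}

Fix a slim tree with more than $\chi$ branches, and linearly order each level $T_i$. For a node $s$ of level at least $j$, let $s|j$ be the node of level $j$ below or equal to $s$. By induction on $i<\cf\kappa$ we choose $b_i\in G\setminus W^8$, an increasing chain of models $N_i\supseteq X_i$ in $\KM$, and a solution of \eqref{eq:ms} on $N_i$ indexed by $T_i$. The maps $g_s,m_s,l_s$ will increase along the tree. The constants are defined as follows. For distinct $s,t\in T_i$, let $d\le i$ be least with $s|d\ne t|d$. Put $e_{st}=b_d$ if $s|d$ precedes $t|d$, and $e_{st}=1$ otherwise.

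At stage $i>0$ let $N=\bigcup_{j<i}N_j$, which is small. For $s\in T_i$, provisionally let $g_s,m_s,l_s\in\Aut(N)$ be the unions of the maps attached to the nodes below $s$. At stage $0$ use any $N\in\KM$ and identity maps. Choose $b_i\in G_N\setminus W^8$. The provisional maps form a solution on $N$. Indeed, if $d<i$, then the invariance of $N$ and the equation for $(s,t)$ are inherited from the levels $j$ with $d\le j<i$. If $d=i$, both sides of \eqref{eq:ms} are the identity on $N$. Lemma \ref{lem:solve} now provides $N_i$ and the final maps.

Each branch $\eta$ gives, by taking unions, elements $g_\eta,m_\eta,l_\eta$ of $G$. There are distinct branches $\eta,\nu$ such that $g_\eta,g_\nu$ lie in a common right translate of $W$, and so do $l_\eta,l_\nu$. Hence $z=g_\eta g_\nu^{-1}$ and $l=l_\eta l_\nu^{-1}$ belong to $W^2$. Let $d$ be the first level where the branches differ, and suppose that $\eta$ comes first there. With $m=m_\eta m_\nu^{-1}$, the equations give
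\[
g_\eta mg_\eta^{-1}=l\,b_d,\qquad g_\nu m^{-1}g_\nu^{-1}=l^{-1}.
\]
Therefore $b_d=l^{-1}zlz^{-1}\in W^8$, a contradiction.

\subsection{Case (c): using generic sequences}

As $\kappa^{<\kappa}=\kappa$, there is a subgroup $R$ of $G$ of size at most $\kappa$ which contains every $c_\alpha$, every $b(\alpha,A)$, and an extension of every small isomorphism. Take $(x_\alpha:\alpha<\kappa)$ from Lemma \ref{lem:generic}, and by (O1) choose $h_\alpha\in x_\alpha R\cap W$. We build an increasing continuous chain of automorphisms $g_\alpha$ of models $A_\alpha\in\KM$, and elements $k_\alpha\in x_\alpha R\setminus V_\alpha$, such that $(k_\gamma,h_\gamma)$ respects $g_\alpha$ for all $\gamma<\alpha$. The choice of $A_0$ and $g_0$ is arbitrary.

Given $g_\alpha$, extend it $\omega$ times, keeping it respected by these pairs. At step $n$, choose $P_n\in\KM$ containing $a_\alpha$ and the domain and range of the current map, and invariant under $h_\gamma$ $(\gamma\le\alpha)$ and $k_\gamma$ $(\gamma<\alpha)$. For even $n$, use the genericity of $(k_\gamma:\gamma<\alpha)$ to make $P_n$ the domain. For odd $n$, apply the genericity of $(h_\gamma:\gamma<\alpha)$ to the inverse map to make $P_n$ the range. The union is an automorphism $g_{\alpha+1}$ of $A_{\alpha+1}=\bigcup_nP_n$.

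By the choice of $R$, the automorphism $g_{\alpha+1}h_\alpha g_{\alpha+1}^{-1}$ of $A_{\alpha+1}$ has an extension $k\in x_\alpha R$. Another such extension is $k\,b(\alpha,A_{\alpha+1})$. By (O2) one of the two lies outside $V_\alpha$, and we take it as $k_\alpha$. Finally $g=\bigcup_\alpha g_\alpha$ satisfies $gh_\alpha g^{-1}=k_\alpha$ for all $\alpha$, contradicting (O3). This proves Theorem \ref{thm:main}. \qed

\begin{cor}
Under GCH, every homogeneous $M$ with $|M|>\LS$ for which $\KM$ is a strong amalgamation class has the SIP.
\end{cor}

\begin{proof}
Regular cardinals satisfy (c), and singular ones satisfy (b).
\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, every homomorphism $\varphi$ from $G$ to a topological group with a dense subset of size at most $\chi$ is continuous.
\end{cor}

\begin{proof}
Given a neighborhood $U$ of the identity in the target, choose a symmetric open neighborhood $V$ with $V^{16}\subseteq U$. At most $\chi$ left translates of $V$ cover the target. Choosing a point in each nonempty preimage of these translates shows that $W=\varphi^{-1}[V^2]$ is $\chi$-syndetic. Hence $\varphi^{-1}[U]\supseteq W^8$ is a neighborhood of the identity.
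\end{proof}

\section{The SIP for saturated models, the Zilber field and free algebras}\label{sec:appl}

We first give a general criterion for full amalgamation and then turn to particular classes.

\subsection{Short types and universal extensions}

Say that $M$ has \emph{short types} if a map between small subsets of $M$ extends to an element of $G$ as soon as all its finite restrictions do. Let $\LS\le\mu<\kappa$, and consider only members of $\KM$ of size at most $\mu$. An extension $N^*$ of $N$ is \emph{universal} over $N$ if every extension of $N$ is mapped into $N^*$ by an element of $G_N$. Say that $M$ has \emph{universal extensions in $\mu$} if every $N$ has such an extension. This is the form in which stability in $\mu$ is commonly used in AECs.

\begin{prop}
\begin{enumerate}
\item If $\KM$ is a strong amalgamation class and $M$ has short types, then \textup{(F1)} holds.
\item If $M$ has universal extensions in $\mu$, then $\mu$ is good.
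\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $N_0\subseteq N_1,N_2$, consider the pairs of finite maps which are restrictions of matching pairs. For each of them choose one such matching pair. This gives a small set, which some $\sigma$ amalgamates. If $(f_1,f_2)$ is any matching pair, every finite part of $f_1\cup\sigma f_2\sigma^{-1}$ lies in an element of $G$. By shortness, so does the whole.

(2) A \emph{limit over $N$} is the union of an $\omega$-chain which starts with $N$ and in which each model is universal over the previous one. By back and forth, two limits over $N$ are isomorphic over $N$. Also, a limit over $N$ is a limit over each member of $\KM$ contained in $N$. Given $X$ and $Y$, take $N_0\supseteq X\cup Y$ and a limit $N$ over $N_0$. Let $f\in G$ leave $X$ invariant, and let $N'$ be a limit over a model containing $N_0\cup f[N_0]$. There are isomorphisms $f[N]\to N'$ over $f[N_0]$ and $N'\to N$ over $N_0$. Both fix $X$ pointwise. Composing them with $f\res N$ gives an automorphism of $N$ extending $f\res X$.
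\end{proof}

Thus the hypothesis $\kappa^{<\kappa}=\kappa$ in \cite[Theorem 4.1]{GV} can be replaced by short types together with universal extensions in cofinally many of the cardinals below $\kappa$.

\subsection{Saturated models}

We use basic stability theory from \cite{Sh} and the following result.

\begin{fact}[Melles and Shelah \cite{MS}]\label{fact:ms}
Let $M$ be a saturated model of a complete theory $T$, with $|M|=\kappa>|T|$. Then $M$ has the SIP if $T$ is not superstable. It also has the SIP if $T$ is superstable and some tree of uncountable regular height has at most $\kappa$ nodes and more than $\kappa$ branches.
\end{fact}

\begin{thm}
Every saturated model $M$ of a complete first order theory $T$, with $|M|>|T|$, has the SIP.
\end{thm}

\begin{proof}
As usual $|T|\ge\aleph_0$. By Fact \ref{fact:ms} we may assume that $T$ is superstable. Let $\kappa=|M|$, and let $\mathcal K$ be the class of models of $T$ under elementary extension. Elementary maps between small subsets of $M^{eq}$ extend to automorphisms, so $M$ is homogeneous. Given $N_0\subseteq N_1,N_2$, choose $\sigma\in G_{N_0}$ with $\sigma[N_2]$ independent from $N_1$ over $N_0$. Types over $N_0$ are stationary, so $f_1\cup\sigma f_2\sigma^{-1}$ is elementary for every matching pair. Thus (F1) holds, and in particular $\KM$ is a strong amalgamation class.

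Let $\rho$ be the least infinite cardinal with $2^\rho\ge\kappa$. Then $2^{<\rho}\le\kappa$, and there are three cases.

\emph{Case 1: $2^\rho=\kappa$.} Then $\kappa^{\aleph_0}=\kappa$. So the least $\theta$ with $\kappa^\theta>\kappa$ is uncountable; it is also regular and at most $\kappa$. Apply Fact \ref{fact:ms} to the tree of sequences from $\kappa$ of length less than $\theta$.

\emph{Case 2: $2^{<\rho}=\kappa<2^\rho$.} Since $2^\lambda<\kappa$ for every $\lambda<\rho$, the cardinal $\rho$ is a limit and $\cf\rho=\cf\kappa$. Let $(\rho_i:i<\cf\kappa)$ be increasing and cofinal in $\rho$. The binary sequences of lengths $\rho_i$ form a slim tree with $2^\rho$ branches. Apply Theorem \ref{thm:main}(b).

\emph{Case 3: $2^{<\rho}<\kappa<2^\rho$.} We show that every $\mu$ with $2^{<\rho}+|T|\le\mu<\kappa$ is good, so that Theorem \ref{thm:main}(a) applies. Work in $M^{eq}$.

First, a complete $1$-type over a finite tuple $d$ has at most $\mu$ extensions to $\acl(d)$. These extensions form a compact Hausdorff space. They are all realized in $M$, so the space has at most $\kappa$ points, and the stabilizer of $d$ acts on it transitively by homeomorphisms. By the theorems of Arhangel'ski\u{\i} and \v Cech--Posp\'\i\v sil (see \cite{Ju}), an infinite homogeneous compact Hausdorff space has cardinality $2^\lambda$, where $\lambda$ is its character. Here $2^\lambda\le\kappa<2^\rho$ forces $\lambda<\rho$, so $2^\lambda\le\mu$.

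Next let $A=\acl(A)$ have size at most $\mu$, and let $a\in M$. We claim that there is $A^+=\acl(A^+)\supseteq A\cup\{a\}$, of size at most $\mu$, such that every elementary permutation $f$ of $A$ extends to one of $A^+$. By superstability, $p=\mathrm{tp}(a/A)$ does not fork over some finite tuple $d$ from $A$. The conjugate $f(p)$ is the unique nonforking extension of its restriction to $\acl(f(d))$. That restriction extends $f(p\res d)$, which depends only on $f(d)$. By the previous paragraph, the set $\Pi$ of all conjugates $f(p)$ has size at most $\mu$. By saturation, choose in $M$ realizations $a_q$ of the types $q\in\Pi$ which are independent over $A$, with $a_p=a$. These types are stationary, so for each $f$ the map
\[
f\cup\{(a_q,a_{f(q)}):q\in\Pi\}
\]
is elementary. It extends to an elementary permutation of $A^+=\acl(A\cup\{a_q:q\in\Pi\})$. This proves the claim.

Now let $X,Y\subseteq M$ have size at most $\mu$. Starting from $\acl(X)$, iterate the claim along a continuous chain of length $\mu\cdot\omega$. At the start of the $n$th block of $\mu$ steps, choose $N_n\preccurlyeq M$ of size at most $\mu$ such that $N_n^{eq}$ contains $Y$ and the current set. Use the block to absorb all the elements of $N_n$. The union of the chain is $N^{eq}$, where $N=\bigcup_nN_n$. If $f\in G$ leaves $X$ invariant, it induces an elementary permutation of $\acl(X)$, which extends along the chain. So $N$ is an envelope of $X$ containing $Y$, and $|N|\le\mu$.
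\end{proof}

\subsection{Quasiminimal pregeometry classes}

Let $M$ be an uncountable member of a quasiminimal pregeometry class in a countable language (see \cite[Definition 5.1]{GV}), with pregeometry $\cl$. An embedding is \emph{closed} if its image is closed.

\begin{fact}\label{fact:qm}
Let $H\subseteq M$ be closed and let $f\colon H\to M$ be a closed embedding. Let $B$ be independent over $H$, and let $\psi\colon B\to M$ be an injection whose image is independent over $f[H]$.
\begin{enumerate}
\item The map $f\cup\psi$ extends to an isomorphism from $\cl(H\cup B)$ onto $\cl(f[H]\cup\psi[B])$.
\item Suppose that $H$ has dimension $\aleph_0$ and $B$ is finite. For each $Y\subsetneq B$, let $f_Y\supseteq f\cup(\psi\res Y)$ be a closed embedding of $\cl(H\cup Y)$ into $M$, with $f_Y\subseteq f_{Y'}$ whenever $Y\subseteq Y'$. Then the isomorphism in \textup{(1)} can be chosen to extend every $f_Y$.
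\end{enumerate}
\end{fact}

Part (1) is \cite[Theorem 3.3]{Ki}, and part (2) is the inductive step established in its proof. The instances of excellence used there hold in every quasiminimal pregeometry class, by \cite[Proposition 6.2]{BHHKK}.

\begin{thm}
Every uncountable member $M$ of a quasiminimal pregeometry class in a countable language has the SIP. In particular the Zilber field has the SIP, whatever the value of the continuum.
\end{thm}

\begin{proof}
By \cite[Section 2]{BHHKK}, $M$ generates an AEC under closed embeddings. Let $\mathcal K$ consist of its infinite-dimensional members. Then $\LS=\aleph_0$, and $\KM$ consists of the small closed sets of infinite dimension. Since $M$ has dimension $\kappa=|M|$ over each of them, $M$ is homogeneous by Fact \ref{fact:qm}(1).

Every $N\in\KM$ containing $X$ is an envelope of $X$. Indeed, if $f\in G$ leaves $X$ invariant, then it leaves $\cl(X)$ invariant. By Fact \ref{fact:qm}(1), $f\res\cl(X)$ extends to an automorphism of $N$ fixing a basis of $N$ over $\cl(X)$. This gives (F2).

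For (F1), let $B_0$ be a basis of $N_0$, and let $B_i$ be a basis of $N_i$ over $N_0$ for $i=1,2$. After moving $N_2$ by an element of $G_{N_0}$, we may assume that these sets are disjoint and that their union $B$ is independent. Let $(f_1,f_2)$ be any matching pair. Then $\psi=(f_1\cup f_2)\res B$ maps $B$ injectively onto a basis of $\cl(B)$. Fix a countably infinite $C\subseteq B_0$. For finite $Y\subseteq B\setminus C$, define compatible closed embeddings $f_Y$ of $\cl(C\cup Y)$, agreeing with $\psi$, by induction on $|Y|$. If $Y\subseteq B_0\cup B_i$ for $i=1$ or $i=2$, restrict $f_i$. Otherwise use Fact \ref{fact:qm}(2) with $H=\cl(C)$. The union of the $f_Y$ is an automorphism of $\cl(B)$ extending $f_1$ and $f_2$, and it extends to $M$ by homogeneity. Now apply Theorem \ref{thm:main}(a).
\end{proof}

\subsection{Relatively free algebras}

The argument of Section \ref{sec:diag} uses nothing about $M$ except the conclusion of Lemma \ref{lem:scaffold}, so it also applies outside AECs. Tolstykh \cite{To} proved the SIP for free abelian and free nilpotent groups of infinite rank. In uncountable rank the variety plays no role.

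\begin{thm}
Let $M$ be a free algebra of uncountable rank $\kappa$ in a nontrivial variety with $\lambda<\kappa$ finitary operations. Then $M$ has the SIP.
\end{thm}

\begin{proof}
We verify the conclusion of Lemma \ref{lem:scaffold}. Fix a basis $B$, and partition $\kappa$ as in that lemma. We take $A_\beta=\langle B_\beta\rangle$, where $\emptyset\ne B_\beta\subseteq B$ and $|B_\beta|\le|\beta|+\lambda+\aleph_0$. Each $p^\beta_\alpha$ is induced by a bijection between subsets of $B_\beta$. Start with identity maps and take unions at limits.

Let $\beta\in S_\alpha^+$, and let $p_\alpha^\beta$ be induced by a bijection $D\to E$. Extend this to a bijection $B_\beta\to E\cup Z$ with $Z\subseteq B\setminus B_\beta$, and let $q=p_\alpha^{\beta+1}$ be the induced isomorphism. In $\omega$ steps, find $B_{\beta+1}\supseteq B_\beta\cup Z$ such that $A_{\beta+1}$ contains $a_\beta$ and is invariant under $\bigcup_{\gamma\le\beta}R(\gamma,A_\gamma)$. For (S1), extend by the identity on $B_{\beta+1}\setminus B_\beta$.

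If $(u,v)\in\Aut(A_\beta)^2$ respects $p^\beta_\alpha$, then $w=qvq^{-1}$ is an automorphism of $\langle E\cup Z\rangle$ which agrees with $u$ on $\langle E\rangle$. Let $u'$ be the endomorphism of $A_{\beta+1}$ which is $u$ on $B_\beta$, is $w$ on $Z$, and fixes the rest of $B_{\beta+1}$. It extends both $u$ and $w$, and the same recipe applied to $u^{-1},w^{-1}$ gives its inverse. This proves $(+)$. The steps in $S_\alpha^-$ are symmetric.
\end{proof}

\end{document}
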